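\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Li}{Li}
\def\bk{\mathbf{k}}
\def\mm{\mathfrak{m}}
\def\lf{\mathfrak{l}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\la{\lambda}
\allowdisplaybreaks

\begin{document}

\title[Zeta values of type $G_2$]{On the values of the zeta-function of type $G_2$ which reduce to Riemann zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori, Matsumoto and Tsumura proved that $\zeta_2(2a,b,b,2c-1,d,d;G_2)$ is a polynomial in Riemann zeta values, and asked which values of odd weight have this property. We find four further infinite families, and prove that for the motivic values there are no others. In even weight we prove that the only such motivic values are those of Witten's volume formula. The evaluations are unconditional; for the real numbers, the completeness of the list follows from the period conjecture.
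\end{abstract}

\maketitle

\section{Introduction}

The symbols $\N$, $\Z$, $\Q$, $\mathbb{C}$ have their usual meanings, with $0\notin\N$. We write $\chi_3$ for the non-trivial character modulo $3$, $\mathcal{Z}$ for the $\Q$-algebra of multiple zeta values, and $\mathcal{R}$ for its subalgebra $\Q[\zeta(2),\zeta(3),\ldots]$.

Zeta-functions of root systems go back to Witten \cite{Wi} and Zagier \cite{Za}, and their multi-variable theory is due to Komori, Matsumoto and Tsumura. For the type $G_2$, the value at $\bk=(k_1,\ldots,k_6)\in\N^6$ is $\zeta_2(\bk;G_2)=\sum_{m,n\geq1}f(m,n)$, where
\[
f(m,n)=\frac{1}{m^{k_1}n^{k_2}(m+n)^{k_3}(m+2n)^{k_4}(m+3n)^{k_5}(2m+3n)^{k_6}}.
\]
Its weight is $k=k_1+\cdots+k_6$. Two families of these values are known to lie in $\mathcal{R}$. For $a,b,c,d\in\N$,
\begin{align}
\zeta_2(2a,2b,2b,2b,2a,2a;G_2)&\in\Q\,\pi^{6(a+b)},\label{witten}\\
\zeta_2(2a,b,b,2c-1,d,d;G_2)&\in\mathcal{R}.\label{kmt}
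\end{align}
The first is the volume formula of Witten's type (see \cite{KM4}). The second is \cite[Corollary 6.3]{KM5}, a consequence of the main functional relation of that paper. The same paper contains the formula
\begin{equation}\label{Lex}
\zeta_2(1,2,1,1,1,1;G_2)=\tfrac12\zeta(2)\zeta(5)-\tfrac{109}{16}\zeta(7)+\tfrac{81}{8}L(1,\chi_3)L(6,\chi_3),
\end{equation}
and ends with two questions. Is every value of odd weight a polynomial in values of $\zeta(s)$ and $L(s,\chi_3)$? And when do the values of $\zeta(s)$ alone suffice?

Zhao \cite{Zhao} had expressed $\zeta_2(\bk;G_2)$ by double polylogarithms, and Okamoto \cite{Ok} had reduced the values of odd weight to Clausen-type functions. Kadota, Okamoto and Tasaka \cite{KOT} then answered the first question affirmatively. On the second question we know of no progress beyond \eqref{kmt}; the later evaluations in \cite[Example 7.4]{KMTP} belong to that family.

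In this paper we treat the second question for all $\bk\in\N^6$, of either parity. In odd weight there are four more infinite families, none of which comes from the Weyl group symmetry behind \eqref{kmt}. They include
\begin{equation}\label{ex1}
\zeta_2(2,2,4,1,2,2;G_2)=\frac{7620053}{23328}\zeta(13)-\frac{42877}{216}\zeta(2)\zeta(11),
\end{equation}
and also such values as $\zeta_2(2,1383,1392,343,4,1;G_2)$. We prove that the list is then complete, and that in even weight \eqref{witten} is the only case. Completeness is proved for the motivic values. For the real numbers it depends on the period conjecture.

The results are stated in Section \ref{s2}. In Section \ref{s3} we compute the motivic coaction, which turns the question into a Diophantine problem. This use of the coaction is due to Brown \cite{Br} and Glanois \cite{Gl}; Xu and Zhao \cite{XZ} applied it to a similar classification in level two. Sections \ref{s4} to \ref{s6} solve the Diophantine problem. Section \ref{s7} gives an elementary explicit formula in odd weight, with examples.

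\section{Notation and statement of the results}\label{s2}

We write $\one_{*}$ for $1$ or $0$ according as the condition $*$ holds or not, and $[t^j]F$ for the coefficient of $t^j$ in $F$. For $j\geq0$, let
\begin{align*}
A_{p,j}&=[z^{-j}]\,f(1,z-p)\qquad (p=0,1,\tfrac12,\tfrac13,\tfrac23),\\
B_{q,j}&=[z^{-j}]\,f(z-q,1)\qquad (q=0,1,2,3,\tfrac32)
\end{align*}
be the Laurent coefficients at the poles. They vanish for $j>k-5$. We have $\sum_pA_{p,1}=0$ and
\begin{equation}\label{pf}
f(m,n)=\sum_p\sum_{j\geq1}A_{p,j}\,m^{j-k}(n+pm)^{-j}.
\end{equation}
Hence, with $l=k-j$,
\begin{equation}\label{T}
\zeta_2(\bk;G_2)=\sum_p\sum_{j\geq1}A_{p,j}T_{p,j},\qquad
T_{p,j}=\sum_{m,n\geq1}\frac1{m^{l}}\Bigl(\frac1{(n+pm)^j}-\frac{\one_{j=1}}{n}\Bigr).
\end{equation}
Here $T_{0,j}=\zeta(l)\zeta(j)$, where $\zeta(1)$ is read as $0$.

Let $I(a_0;a_1,\ldots,a_k;a_{k+1})$ be the shuffle-regularized iterated integral of the forms $dt/(t-a_i)$ from $a_0$ to $a_{k+1}$. Let $p=u/N\neq0$ be in lowest terms. Detecting the congruences satisfied by $um$ and $Nn+um$ with roots of unity, as in \cite{Zhao} and \cite[Remark 4.1]{KOT}, we get
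\begin{equation}\label{TI}
T_{p,j}=u^{l-1}N^{j-1}\sum_{\eta^u=1}\sum_{\xi^N=1}I(0;\eta,0^{l-1},\xi,0^{j-1};1)+\one_{j=1}\,\zeta(l)\log N.
\end{equation}
For $j=1$, multiply the two terms of $T_{p,1}$ by $x^{Nn+um}$ and $x^{Nn}$ respectively and let $x\to1$. The last term of \eqref{TI} is then the limit of $\zeta(l)\log\{(1-x^N)/(1-x)\}$.

Put $\omega=\exp(2\pi i/3)$. Let $\mathcal{H}=\bigoplus_k\mathcal{H}_k$ be the $\Q$-algebra of effective motivic periods of mixed Tate motives over $\Z[\omega,1/6]$ (see \cite{DG,Gl2}), with its period homomorphism to $\mathbb{C}$. Let $\mathcal{R}^\mm\subset\mathcal{Z}^\mm\subset\mathcal{H}$ be the motivic versions of $\mathcal{R}$ and $\mathcal{Z}$. Replacing $I,\zeta,\log$ by $I^\mm,\zeta^\mm,\log^\mm$ in \eqref{T} and \eqref{TI} defines $T^\mm_{p,j}$ and an element
\[
X(\bk)=\sum_p\sum_{j\geq1}A_{p,j}T_{p,j}^\mm\in\mathcal{H}_k,
\]
whose period is $\zeta_2(\bk;G_2)$. We also put $\bk^*=(k_1,k_3,k_2,k_4,k_6,k_5)$.

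\begin{theorem}\label{odd}
Let $k$ be odd. Then $X(\bk)\in\mathcal{R}^\mm$ if and only if $\bk$ or $\bk^*$ satisfies one of the following conditions, where $\nu$ is the third entry minus the second.
\begin{enumerate}
\item[(i)] $k_2=k_3$, $k_5=k_6$, and $k_4$ is odd.
\item[(ii)] $(k_5,k_6)=(2,1)$, $\nu\geq-1$, and $k_2=4k_4+\nu+2+(-1)^{k_4}2^{\nu+1}$.
\item[(iii)] $(k_5,k_6)=(2,2)$, and $(k_2-4k_4,\,k_3-4k_4)$ is one of $(-1,0)$, $(-2,0)$ if $k_4$ is odd, and one of $(4,4)$, $(3,4)$, $(-1,2)$ if $k_4$ is even.
\item[(iv)] $(k_5,k_6)=(4,1)$, $\nu\in\{9,21,33,\ldots\}$, $6k_4=2^{\nu+2}+\nu+1$, and $k_2=4k_4+\nu+2$.
\item[(v)] $(k_5,k_6)=(4,2)$, $\nu\in\{6,18,30,\ldots\}$, $6k_4=(3\nu-4)2^{\nu+1}+\nu+2$, and $k_2=4k_4+\nu+4$.
\end{enumerate}
In all other cases $X(\bk)$ does not even belong to $\mathcal{Z}^\mm$.
\end{theorem}

Family (i) is \eqref{kmt}. For even weight we need the series
\[
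G(y)=(1-y/3)^{-k_1}(1+y/3)^{-k_5}(1-y)^{-k_3}(1+y)^{-k_4}.
\]

\begin{theorem}\label{even}
Let $k$ be even.
\begin{enumerate}
\item $X(\bk)\in\mathcal{Z}^\mm$ if and only if $k_1$ is even, $\bk=\bk^*$, and $[y^{k_6-1}]G=0$.
\item $X(\bk)\in\mathcal{R}^\mm$ if and only if $\bk=(2a,2b,2b,2b,2a,2a)$ with $a,b\in\N$.
\end{enumerate}
\end{theorem}

Taking periods gives the following.

\begin{corollary}\label{real}
We have $\zeta_2(\bk;G_2)\in\mathcal{R}$ for the indices listed in Theorems \ref{odd} and \ref{even}\,(2), and $\zeta_2(\bk;G_2)\in\mathcal{Z}$ for those in Theorem \ref{even}\,(1). If the period map is injective on $\mathcal{H}$, as Grothendieck's period conjecture predicts, then no other $\bk\in\N^6$ has the respective property.
\end{corollary}

\section{A general formula}\label{s3}

Let $\mathcal{L}$ be the space of indecomposables of $\mathcal{H}/(2\pi i)^\mm\mathcal{H}$, and denote images in $\mathcal{L}$ by a superscript $\lf$. The coaction gives derivations $D_r:\mathcal{H}_k\to\mathcal{L}_r\otimes\mathcal{H}_{k-r}$. We use the following facts from \cite{Go,DG,Br,Gl,Gl2}. In them $\xi,\eta$ are sixth roots of unity, the letters and end points of iterated integrals are $0$ or sixth roots of unity, and $\Li_r^\mm(\xi)=-I^\mm(0;\xi^{-1},0^{r-1};1)$.

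\medskip
(F1) $D_rI^\mm(a_0;a_1,\ldots,a_k;a_{k+1})$ is equal to
\[
\sum_{i=0}^{k-r}I^\lf(a_i;a_{i+1},\ldots,a_{i+r};a_{i+r+1})\otimes I^\mm(a_0;a_1,\ldots,a_i,a_{i+r+1},\ldots,a_k;a_{k+1}).
\]
For a non-empty word $w$ we have $I^\lf(x;w;y)=I^\lf(0;w;y)-I^\lf(0;w;x)$. This vanishes if $x=y$ or if $w$ consists of zeros. Moreover
\[
I^\lf(0;0^i,\xi,0^{j-1};\eta)=(-1)^{i+1}\tbinom{i+j-1}{i}\Li^\lf_{i+j}(\eta/\xi).
\]

(F2) For $r\geq2$ and $N\mid6$,
\[
\sum_{\eta^N=1}\Li_r^\mm(\eta\xi)=N^{1-r}\Li_r^\mm(\xi^N),\qquad
\Li_r^\lf(\xi^{-1})=(-1)^{r-1}\Li^\lf_r(\xi),\qquad \Li_r^\lf(\omega)\neq0.
\]
In particular $\zeta^\lf(r)\neq0$ for odd $r\geq3$. Also $\Li_1^\mm(1)=0$ and $\sum_{\eta^N=1}\Li_1^\mm(\eta)=-\log^\mm N$.

(F3) For $k\geq2$, the common kernel of $D_1,\ldots,D_{k-1}$ on $\mathcal{H}_k$ is spanned by $((2\pi i)^\mm)^k$ and $\Li_k^\mm(\omega)$. So an element of this kernel with real period lies in $\Q\,\zeta^\mm(k)$.

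(F4) $D_r\mathcal{Z}^\mm\subset\mathcal{L}_r\otimes\mathcal{Z}^\mm$, and $\mathcal{Z}^\mm$ is zero in weight $1$. For odd $r,h\geq3$ there is $X_{r,h}\in\mathcal{Z}^\mm$ of weight $r+h$ with $D_rX_{r,h}=\zeta^\lf(r)\otimes\zeta^\mm(h)$ and $D_{r'}X_{r,h}=0$ for the other $r'<r+h$. (It corresponds to the word $f_rf_h$ under the isomorphism of \cite{Br}.)

\medskip
For a rational number $x$ with denominator $N\leq3$, put $\gamma_j(x)=1$ if $N=1$, and
\[
\gamma_j(x)=N^{j-k}+(1-N^{j-k})\frac{N^j-1}{N-1}\qquad(N=2,3).
\]
Define
\[
C_j=\sum_p\gamma_j(p)A_{p,j}+\sum_q\gamma_j(q)B_{q,j},\qquad E_j=A_{1/3,j}-A_{2/3,j}.
\]

\begin{prop}\label{coaction}
Let $X=X(\bk)$. Then $D_1X=0$. If $r\geq2$ and $h=k-r\geq1$, then
\begin{align*}
D_rX&=3^{h-1}E_h\Li_r^\lf(\omega)\otimes\bigl(\Li^\mm_h(\bar\omega)-\Li_h^\mm(\omega)\bigr)&&(r\text{ even}),\\
D_rX&=C_h\,\zeta^\lf(r)\otimes\zeta^\mm(h)&&(r\text{ odd},\ h\geq2),\\
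D_rX&=\zeta^\lf(r)\otimes\bigl\{2(1-2^{-r})(A_{1/2,1}+B_{3/2,1})\log^\mm2\\
&\qquad\qquad+\tfrac32(1-3^{-r})(A_{1/3,1}+A_{2/3,1})\log^\mm3\bigr\}&&(r\text{ odd},\ h=1).
\end{align*}
\end{prop}

\begin{proof}
In (F1) for $I^\mm(0;\eta,0^{l-1},\xi,0^{j-1};1)$ and $r<k$, the only subwords that contribute are those with end points $(0,\xi)$, $(\eta,0)$, $(0,1)$, or, when $h=1$, $(\eta,1)$. The last of these splits into terms of the two preceding shapes. So $D_r$ of this integral is
\begin{multline}\label{cut}
\one_{h=j}\Li_r^\lf(\xi/\eta)\otimes\Li_h^\mm(\xi^{-1})\\
+\Bigl\{(-1)^l\tbinom{r-1}{l-1}\Li_r^\lf(\eta/\xi)+(-1)^{r-j}\tbinom{r-1}{j-1}\Li_r^\lf(\xi^{-1})\Bigr\}\otimes\Li_h^\mm(\eta^{-1}).
\end{multline}
If $r=1$, only the last term with $j=1$ survives. It contributes $-\log^\lf N\otimes\zeta^\mm(l)$ to $D_1T^\mm_{p,1}$, and this is cancelled by the last term of \eqref{TI}. Thus $D_1X=0$.

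Let $r\geq2$. For $u/N$ in lowest terms put
\[
\Theta(u/N)=N^{h-1}\sum_{\xi^N=1}\Li_r^\lf(\xi^u)\otimes\Li_h^\mm(\xi^{-1})+\one_{h=1}\,\zeta^\lf(r)\otimes\log^\mm N.
\]
Summing \eqref{cut} over $\eta$ and $\xi$ by (F2), we find for $p\neq0$ that
\begin{gather*}
D_rT_{p,j}^\mm=\one_{h=j}\Theta(p)+\beta\,\Theta(0)+\beta'\,\Theta(1/p),\\
\beta=(-p)^{r-j}\tbinom{r-1}{j-1},\qquad\beta'=(-1)^lp^{r-j}\tbinom{r-1}{l-1}.
\end{gather*}
Here, when $h=1$, we have $\Theta(0)=0$ and $\beta=-\beta'$. The last term of \eqref{cut} then gives $\beta'\zeta^\lf(r)\otimes\log^\mm u$, which is the logarithmic term of $\beta'\Theta(1/p)$.

Now $\beta$ and $\beta'$ are the coefficients of $x^{-h}$ and $(x+1/p)^{-h}$ in the partial fraction expansion of $x^{-l}(1+px)^{-j}$. Also $D_rT^\mm_{0,j}=(\one_{h=j}+\one_{h=l})\Theta(0)$. So \eqref{pf} with $(m,n)=(x,1)$ gives
\[
D_rX=\sum_pA_{p,h}\Theta(p)+\sum_qB_{q,h}\Theta(q).
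\]
It remains to evaluate $\Theta$ by (F2). For even $r$ it vanishes except for
\[
\Theta(1/3)=-\Theta(2/3)=3^{h-1}\Li_r^\lf(\omega)\otimes(\Li^\mm_h(\bar\omega)-\Li_h^\mm(\omega)).
\]
For odd $r$ we have $\Li_r^\lf(\xi)=(N^{1-r}-1)\zeta^\lf(r)/(N-1)$ when $\xi$ has order $N=2,3$. This gives $\Theta(x)=\gamma_h(x)\zeta^\lf(r)\otimes\zeta^\mm(h)$ if $h\geq2$. If $h=1$ it gives $\Theta(x)=\frac{N}{N-1}(1-N^{-r})\zeta^\lf(r)\otimes\log^\mm N$ for denominators $N=2,3$, and $\Theta(x)=0$ for $x\in\Z$.
\end{proof}

Consider the conditions
\begin{align}
&E_j=0\quad\text{for all } j\geq1\text{ with } j\equiv k \pmod 2,\tag{L}\\
&A_{1/3,1}+A_{2/3,1}=0,\tag{L3}\\
&A_{1/2,1}+B_{3/2,1}=0,\tag{L2}\\
&C_j=C_{k-j}\quad\text{for all odd } j \text{ with } 3\leq j\leq k-3.\tag{S}
\end{align}

\begin{corollary}\label{crit}
For odd $k$, each of $X\in\mathcal{R}^\mm$ and $X\in\mathcal{Z}^\mm$ is equivalent to {\rm(L)}. For even $k$, $X\in\mathcal{Z}^\mm$ if and only if {\rm(L)}, {\rm(L3)} and {\rm(L2)} hold. In that case $X\in\mathcal{R}^\mm$ implies {\rm(S)}, while $X\in\Q\,\zeta^\mm(k)$ if $C_j=0$ for all odd $j$.
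\end{corollary}

\begin{proof}
Suppose that $X\in\mathcal{Z}^\mm$. The period of $\Li^\mm_h(\bar\omega)-\Li_h^\mm(\omega)$ is $-i\sqrt3L(h,\chi_3)$, which is not real. So (F4) gives (L). If $k$ is even, (F4) also gives $D_{k-1}X=0$, that is, (L2) and (L3).

Conversely, assume these conditions. Subtract from $X$ the sum $\sum_hC_h\zeta^\mm(k-h)\zeta^\mm(h)$ over even $h\geq2$ if $k$ is odd, and the sum $\sum_hC_hX_{k-h,h}$ over odd $h\geq3$ if $k$ is even. By (F3) the difference lies in $\Q\,\zeta^\mm(k)$.

Finally let $k$ be even and $X=P(\zeta^\mm(2),\zeta^\mm(3),\zeta^\mm(5),\ldots)$ with $P$ homogeneous of weight $k$. On such polynomials $D_r=\zeta^\lf(r)\otimes\partial_r$ for odd $r\geq3$, where $\partial_r$ is the derivative in the variable of weight $r$. Hence $C_j=\partial_j\partial_{k-j}P=C_{k-j}$.
\end{proof}

\section{Some lemmas}\label{s4}

We call $\bk$ \emph{symmetric} if $k_1$ is even and $\bk=\bk^*$. Put
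\[
\Psi(x)=f(1,x)+(-1)^{k-1}f(1,-1-x).
\]
The coefficient of $(x+1/3)^{-j}$ in $\Psi$ is $A_{1/3,j}-(-1)^{k+j}A_{2/3,j}$. So (L), and (L3) for even $k$, assert the vanishing of certain Laurent coefficients of $\Psi$. Replacing $\bk$ by $\bk^*$ changes $f(1,x)$ into $\pm f(1,-1-x)$, hence $\Psi$ into $\pm\Psi$, and does not affect these conditions.

Let $(a,b,c,d,e)$ be the last five entries of $\bk$ or $\bk^*$, chosen so that $d\geq e$, and $b\geq a$ if $d=e$. Put
\[
\delta=d-e,\qquad\nu=b-a,\qquad\ve=(-1)^{c+k-1},\qquad Z=\ve\,2^{\nu+\delta}.
\]
The substitution $x=-(1+2t)/3$ turns $\Psi$ into a non-zero constant times $t^{-d}\Phi(t)$, where
\begin{align*}
\Phi(t)&=(1+2t)^{-a}(1-t)^{-b}(1-4t)^{-c}(1-2t)^{-e}\,(1+R(t)),\\
R(t)&=Z\,t^\delta\Bigl(\frac{1-t}{1+2t}\Bigr)^{\nu}(1-2t)^{-\delta}.
\end{align*}
If $\bk$ is symmetric, then $R=-1$ and $\Psi=0$. Otherwise $\Phi(0)\neq0$, and we define $\la_j$ and $\sigma_j$ by $tR'/(1+R)=\sum\la_jt^j$ and $t\Phi'/\Phi=\sum\sigma_jt^j$. Thus
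\[
\sigma_j=(-2)^ja+b+4^jc+2^je+\la_j.
\]

\begin{lemma}\label{reform}
If $\bk$ is symmetric, then {\rm(L)} holds, and so does {\rm(L3)} when $k$ is even. If $\bk$ is not symmetric, then {\rm(L)} holds if and only if $d\not\equiv k\pmod2$ and $\sigma_j=0$ for all odd $j<d$. For even $k$, {\rm(L3)} means that $[t^{d-1}]\Phi=0$.
\end{lemma}

\begin{proof}
Only the second assertion needs comment. Since $\Phi(0)\ne0$, (L) forces $d\not\equiv k\pmod 2$. It then says that $\Phi(t)\equiv\Phi(-t)\pmod{t^d}$, and we take logarithms.
\end{proof}

Forming $\sigma_1$, $\sigma_3-4\sigma_1$ and $\sigma_5-5\sigma_3+4\sigma_1$, we see that the successive equations $\sigma_1=0$, $\sigma_3=0$, $\sigma_5=0$ read
\begin{align}
a&=\nu+2e+4c+\la_1,\label{e1}\\
3b&=48c+\la_3-4\la_1,\quad\text{or equivalently}\quad 36c=6(e+\nu)+7\la_1-\la_3,\label{e3}\\
720c&=-\la_5+5\la_3-4\la_1.\label{e5}
\end{align}
For $\delta\geq1$ write $R=Zt^\delta(1+\rho_1t+\rho_2t^2+\cdots)$. Then $\rho_i\in\Z$, $\rho_1=2\delta-3\nu$, and $2\rho_2=\rho_1^2+4\delta+3\nu$. We have $\la_j=0$ for $j<\delta$, $\la_\delta=\delta Z$, and
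\begin{align*}
\delta=1:&\quad\la_2=(4-6\nu)Z-Z^2,\quad\la_3=Z^3+(9\nu-6)Z^2+\bigl(12+\tfrac{27}2\nu(\nu-1)\bigr)Z,\\
\delta=2:&\quad\la_3=3(4-3\nu)Z,\quad\la_5=5Z(\rho_3-\rho_1Z),\quad\rho_3=32-33\nu-\tfrac92\nu^2(\nu-3),\\
\delta=3:&\quad\la_5=5\rho_2Z,\qquad\qquad \delta=4:\quad\la_5=5(8-3\nu)Z.
\end{align*}

\begin{lemma}\label{integ}
Suppose that $\bk$ is not symmetric, satisfies {\rm(L)}, and has $d\geq2$.
\begin{enumerate}
\item If $\delta=0$, then $(\nu,\ve)$ is one of the following.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
(\nu,\ve)&(0,1)&(1,1)&(1,-1)&(2,-1)&(3,1)\\\hline
1+R&2&\frac3{1+2t}&\frac{4t-1}{1+2t}&\frac{3(4t-1)}{(1+2t)^2}&\frac{9(1-2t+4t^2)}{(1+2t)^3}\\
\la_1&0&-2&-6&-8&-8\\
\la_3&0&-8&-72&-80&-8
\end{array}
\]
\item If $\delta=1$, then $\nu\geq-1$. If $\delta=2$ and $d\geq4$, then $\nu\geq-2$ or $\nu=-4$. If $\delta=3$, then $\nu\geq-3$.
\item If $d\geq6$, then $\delta\leq3$.
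\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\sigma_j=0$ implies $\la_j\in\Z$. For $\delta=0$ we have $\la_1=-3\nu2^\nu/(2^\nu+\ve)$, so $2^\nu+\ve$ divides $3\nu$. This gives (1). The integrality of $\la_1$ or $\la_3$ gives (2). For $\delta\geq4$, the right-hand side of \eqref{e5} is $0$ or a $3$-adic unit, which gives (3).
\end{proof}

We next consider (L2). The substitution $x=(y-3)/2$ shows that
\begin{equation}\label{B}
B_{3/2,1}=\pm2^{k_1+k_3+k_4+k_5-1}\,3^{-k_1-k_5}\,[y^{k_6-1}]G.
\end{equation}
Moreover $G=\exp(\sum_j\theta_jy^j/j)$, where
\[
\theta_j=(k_1+(-1)^jk_5)3^{-j}+k_3+(-1)^jk_4.
\]

\begin{lemma}\label{size}
Put $\mu=\min(a,b)$. If
\begin{equation}\label{big}
\mu\geq c+d/3\qquad\text{and}\qquad\mu\geq|\nu|+2c+2\delta-4,
\end{equation}
then {\rm(L2)} fails.
\end{lemma}

\begin{proof}
Let $K=2^{k_2+k_3+k_5+k_6-1}$. The substitution $x=(y-1)/2$ gives
\[
A_{1/2,1}=\pm K\,[y^{k_4-1}](1-y)^{-k_2}(1+y)^{-k_3}(1-3y)^{-k_5}(1+3y)^{-k_6}\in K\Z.
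\]
By the first inequality in \eqref{big}, all $\theta_j$ are positive. Hence $0<[y^{k_6-1}]G\leq4^{k_6-1}G(1/4)$, and \eqref{B} yields
\[
0<\frac{|B_{3/2,1}|}K\leq\Bigl(\frac8{11}\Bigr)^{k_1}\Bigl(\frac4{13}\Bigr)^{k_5}\Bigl(\frac43\Bigr)^{k_3}\Bigl(\frac85\Bigr)^{k_4}2^{k_6-k_2-2}
<2^{k_3/2-k_2+c+\delta-2}.
\]
The last exponent is at most $0$ by the second inequality, because $2k_2-k_3\geq\mu-|\nu|$. So $B_{3/2,1}\notin K\Z$.
\end{proof}

\section{The case of odd weight}\label{s5}

\begin{proof}[Proof of Theorem \ref{odd}]
By Corollary \ref{crit} we have to solve (L). The symmetric indices form family (i). For the others, Lemma \ref{reform} says that $d$ is even and $\sigma_j=0$ for odd $j<d$. Here $\ve=(-1)^c$.

\medskip
\emph{The case $d=2$.} The only equation is \eqref{e1}. For $\delta=1$ it is (ii). For $\delta=0$ the five columns of Lemma \ref{integ}\,(1) give (iii).

\medskip
\emph{The case $d=4$.} The equations are \eqref{e1} and \eqref{e3}.

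If $\delta=0$, the five columns give $36c=24,24,60,60,-6$, all impossible.

If $\delta=1$, then
\[
36c=6(\nu+3)+7Z-\la_3\equiv6\nu-Z^3+6Z^2-5Z\pmod9.
\]
Since $(-2)^{\nu+1}\equiv-2-3\nu\pmod9$, this is $\equiv6$ when $Z=-(-2)^{\nu+1}$, and $\equiv3\nu+6$ when $Z=(-2)^{\nu+1}$. So $Z=(-2)^{\nu+1}$ and $\nu\equiv1\pmod3$. Then $\nu\geq1$ and $4\mid Z$, and reduction modulo $4$ shows that $\nu$ is odd. Thus $Z\geq4$ and $\la_3\geq Z^3$, which makes $c$ negative.

If $\delta=2$, then $12c=2(\nu+2)+(3\nu-4)Z$. For $\nu=-4,-2,-1,0,1$ the right-hand side is negative if $\ve=1$, and is $0,10,16,20,14$ if $\ve=-1$. So $\nu\geq2$. Positivity now forces $\ve=1$, that is, $c$ is even. The number $2(\nu+2)+(3\nu-4)2^{\nu+2}$ is divisible by $24$ exactly when $\nu\equiv6\pmod{12}$. With \eqref{e1} this is (v).

If $\delta=3$, then $12c=2(\nu+1)-Z$, which is at most $4$ for $-3\leq\nu\leq-1$. So $\nu\geq0$, and positivity forces $\ve=-1$, that is, $c$ is odd. We have $2(\nu+1)+2^{\nu+3}\equiv12\pmod{24}$ exactly when $\nu\equiv9\pmod{12}$. With \eqref{e1} this is (iv).

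\medskip
\emph{The case $d\geq6$.} We show that there is no solution. By Lemma \ref{integ}, $\delta\leq3$.

If $\delta=3$, then \eqref{e5} reads $96c=-Z(3\nu^2-11\nu+14)$. The quadratic factor is positive and even. So $\ve=-1$, $c$ is odd, and $\nu\leq1$. Reduction modulo $3$ leaves $\nu=1$ and $\nu=-2$, each with $c=1$. For $\nu=1$, \eqref{e3} gives $b=0$. For $\nu=-2$ we get $(a,b,c,d,e)=(16,14,1,10,7)$, so $\sigma_7$ must vanish too. But $Z=-2$, $\rho_1=12$ and $\rho_4=1257$. Hence $\la_7=7(Z\rho_4-Z^2\rho_1)=-17934$ and $\sigma_7=-2688$.

If $\delta=2$, then \eqref{e5} reads
\[
144c=(4-3\nu)Z^2+UZ,\qquad U=\tfrac92\nu^2(\nu-3)+24\nu-20.
\]
For $\nu\geq2$ we have $0<U<(3\nu-4)|Z|$, so the right-hand side is negative. For $\nu=-4,-2,-1,0,1$ it is
\[
1-155\ve,\quad10-158\ve,\quad28-124\ve,\quad64-80\ve,\quad64-40\ve.
\]
Thus $\nu=0$, $\ve=-1$ and $c=1$, and \eqref{e3} gives $b=0$.

Let $\delta=1$. If $\ve=-1$, then $c$ is odd, and $Z$ divides every $\la_j$ and hence $720c$. So $\nu\leq3$. If $\ve=1$ and $\nu\geq1$, then
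\[
V(t)=-R(-t)=Zt(1+t)^\nu(1-2t)^{1-\nu}(1-4t^2)^{-1}
\]
has non-negative coefficients. The series $W=\sum(-1)^{j-1}\la_jt^j$ satisfies $W=tV'+VW$, so each of its coefficients is at least $Z\geq4$ times the preceding one. Hence $\la_5\geq16\la_3>0$, contradicting \eqref{e5}. There remain seven cases. In them $1+R$ has denominator $(1-t)(1-2t)$ for $\nu=-1$ and $(1+2t)^\nu(1-2t)$ for $\nu\geq0$, with the following numerators:
\[
\begin{array}{c|ccccc}
\nu&-1&0&1&2&3\\\hline
\ve=1&1-2t+4t^2&1&&&\\
\ve=-1&1-4t&1-4t&1-4t&(1-4t)(1-2t+4t^2)&(1-4t)^3
\end{array}
\]
In these seven cases, and in the five cases with $\delta=0$, the function $\Phi$ is a constant times
\[
(1+2t)^{-a'}(1-t)^{-b'}(1-4t)^{-c'}(1-2t)^{-e'}(1-2t+4t^2)^{\kappa},
\]
with integer exponents, $b'\geq1$ and $\kappa\in\{0,1\}$. If $\kappa=0$, then $\sigma_5-20\sigma_3+64\sigma_1=45b'\neq0$. If $\kappa=1$, then $\sigma_5-5\sigma_3+4\sigma_1=720c'-120\neq0$. This completes the proof.
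\end{proof}

\section{The case of even weight}\label{s6}

\begin{prop}\label{sym}
If $k$ is even and {\rm(L)}, {\rm(L3)}, {\rm(L2)} hold, then $\bk$ is symmetric.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{reform}, $d$ is odd and $d\geq3$, and \eqref{e1} holds. Further $\sigma_2=0$ if $d=3$, and \eqref{e3} holds if $d\geq5$. Now $\ve=-(-1)^c$, and $\delta\leq4$ by Lemma \ref{integ}\,(3). We verify \eqref{big} in every case that can occur, which contradicts Lemma \ref{size}.

\emph{(a) $\delta=0$.} Here $e\geq3$ and $\mu=a\geq\nu+2e+4c-8$, which implies \eqref{big}.

\emph{(b) $\delta\geq1$, $\nu\geq0$ and $\la_1\geq0$.} Here $\mu=a\geq\nu+2e+4c$, which implies \eqref{big}.

\emph{(c) $\delta=1$ and $\nu=-1$.} Here $e\geq2$ and $\mu=b\geq2e+4c-3$, which implies \eqref{big}.

\emph{(d) $\delta\geq2$ and $\nu<0$.} If $d=3$, then $|\la_2|\leq4$ and so $\sigma_2>0$. If $\delta=4$, then $d=5$ and \eqref{e3} gives $\nu=6c-1>0$. So $d\geq5$ and $\delta\in\{2,3\}$. Lemma \ref{integ}\,(2) gives $|\nu|\le4$, $|\nu|+2\delta-4\leq5$ and $|\la_3|\leq42$. Also $\la_3<0$ only if $c$ is even. So \eqref{e3} gives $\mu=b\geq9c$, while \eqref{e1} gives $d\leq b/2+5$. These imply \eqref{big}.

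\emph{(e) $\delta=1$, $\nu\geq0$ and $Z=-Y$, where $Y=2^{\nu+1}$.} Both $c$ and $e$ are even. It suffices to show that $Y\leq e+2c$, for then $\mu=a\geq\nu+e+2c$. This is clear for $\nu\leq1$, so let $\nu\geq2$.

If $d=3$, then $\sigma_2-4\sigma_1=0$ reads $9a=3\nu+8+Y^2-6\nu Y$. For $\nu=2,3,4$ this gives $9a=-18,-15,276$, all impossible. For $\nu\geq5$ it gives $a\geq\nu+Y$, which by \eqref{e1} is the required inequality.

If $d\geq5$, the inequality is clear for $\nu=2$, and \eqref{e3} reads
\[
36c=6(e+\nu)+Y^2(Y-9\nu+6)+\bigl(5+\tfrac{27}2\nu(\nu-1)\bigr)Y.
\]
For $\nu=3$ this gives $e=6c-19$, which is odd. For $\nu\geq4$ it gives $c\geq Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Corollary \ref{crit} and Proposition \ref{sym} we may assume that
\[
\bk=(s,a,a,c,d,d),\qquad s\text{ and }c\text{ even}.
\]
Then (L) and (L3) hold. Since $f(1,-1-x)=f(1,x)$, we have $A_{1-p,j}=-A_{p,j}$ for odd $j$. Therefore $A_{1/2,1}=0$ and
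\[
C_j=\sum_q\gamma_j(q)B_{q,j}\qquad(j\text{ odd}).
\]
By \eqref{B}, (L2) is equivalent to $[y^{d-1}]G=0$. This proves (1).

If $s=d$ and $a=c$, then also $f(-3-x,1)=f(x,1)$. So $B_{3/2,1}=0$ and $C_j=0$ for all odd $j$, whence $X(\bk)\in\Q\,\zeta^\mm(k)$. It remains to show that $[y^{d-1}]G=0$ and (S) cannot both hold when $(s,a)\neq(d,c)$. Assume that they do.

\medskip
\emph{Step 1.} We have $\theta_j>0$ for even $j$, and $\theta_j=(s-d)3^{-j}+a-c$ for odd $j$. Clearly $d\geq2$. Suppose that $\theta_1(a-c)\geq0$. Then, after replacing $y$ by $-y$ if necessary, all $\theta_j$ are non-negative. So $[y^{d-1}]G=0$ forces $\theta_1=\theta_{d-1}=0$. As $(s,a)\neq(d,c)$, this means that $d=2$ and $s-2=3(c-a)>0$. Together with the possibility $\theta_1(a-c)<0$, this leaves two cases:
\[
\text{(I)}\quad c>a,\ \ s\geq d+3;\qquad\qquad\text{(II)}\quad a>c,\ \ d\geq s+4,\ \ \theta_1\neq0.
\]
Let $H_{z,j}$ be the coefficient of $(y-z)^{-j}$ in the Laurent expansion at $y=z$ of
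\[
(y-3)^{-s}(y-1)^{-a}(y+1)^{-c}(y+3)^{-d}y^{-d}.
\]
For odd $j$ we have
\begin{equation}\label{CH}
2^{j-s-a-c-d}C_j=H_{3,j}+H_{1,j}+H_{-1,j}+H_{-3,j}+\gamma_j(3/2)H_{0,j}.
\end{equation}

\emph{Step 2: Case (I).} Put $M=\max(s,c)$. First suppose that $s>c$, or that $s<c$ and $a\leq c-2$. Then $f(x,1)$ has a pole $-q$ of order $M$, with $q=0$ or $2$, and its other poles have order at most $M-2$. Up to constant factors, $f(-z,1)$ and $f(z-2,1)$ are
\begin{gather*}
z^{-s}(1-z)^{-a}(1-z/2)^{-c}(1-z/3)^{-d}(1-2z/3)^{-d},\\
z^{-c}(1-z)^{-a}(1-z/2)^{-s}(1-z-2z^2)^{-d}.
\end{gather*}
Both have positive, strictly increasing coefficients. So $|B_{q,j}|$ is non-zero and strictly decreasing in $j\leq M$.

For odd $j$ exceeding the orders of the other poles we have $C_j=B_{q,j}$. This applies to $j=M-1$ and to all odd $j\geq k-M-1$. Hence $C_{M-1}=C_{k-M+1}$ forces $k=2M-2$. But then $M-3=k-M-1$ and $C_{M-3}\neq0=C_{M+1}$, contrary to (S).

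There remain the cases $s=c$, and $s<c$ with $a=c-1$. In both $M=c$ and $k-c+1>M$, so (S) gives $C_{c-1}=0$. Since $d<c-1$, the only terms of \eqref{CH} are
\begin{align*}
H_{3,c-1}&=-\one_{s=c}\,2^{-2s-a-d-2}\,9^{-d}(s+2a+2d),\\
H_{1,c-1}&=\one_{a=c-1}\,2^{-s-c-2d},\\
H_{-1,c-1}&=(-1)^{a+d}\,2^{-2s-a-d-2}(s+2a+2d).
\end{align*}
Their sum vanishes only if $a=c-1$, $d$ is even, and
\[
(s+2a+2d)(1+\one_{s=c}\,9^{-d})=2^{s-d+1}.
\]
For $s=c$ this is impossible, because $9^d+1$ has a prime factor greater than $3$. For $s<c$, reduce $G$ modulo $2$ to $(1+y)^{-s-a-c-d}$. We get
\[
[y^{d-1}]G\equiv\binom{s+2a+2d-1}{d-1}=\binom{2^{s-d+1}-1}{d-1}\equiv1\pmod2,
\]
a contradiction.

\medskip
\emph{Step 3: Case (II).} Here $d\geq6$. Put $M=\max(a,d)$, and let $j$ be the largest odd integer not exceeding $M$. Then $j>\max(s,c)$ and $k-j>M$. So (S) and \eqref{CH} give
\begin{equation}\label{last}
H_{1,j}+H_{-3,j}+\gamma_j(3/2)H_{0,j}=0.
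\end{equation}
The numbers
\[
H_{1,a}=2^{-s-c-2d},\qquad H_{1,a-1}=-2^{-s-c-2d}(5d+2c-2s)/4
\]
are non-zero, so $j>d$ is impossible. Hence $j\in\{d-1,d\}$ and $c<a\leq j+1\le d+1$.

We have $H_{0,d}=\pm3^{-s-d}$ and $H_{0,d-1}=\pm3^{-s-d}\theta_1$, where $|\theta_1|\geq1/3$. Also $\gamma_j(3/2)\geq2^{j-1}$. Using $2\leq s\leq d-4$, $c\geq2$ and $a\geq3$, we obtain
\begin{align*}
3^{s+d}\gamma_j(3/2)|H_{0,j}|&\geq2^{d}/12,\\
3^{s+d}|H_{-3,j}|&\leq2^{-s-2a-c}\Bigl(\frac s6+\frac a4+\frac c2+\frac d3\Bigr)\leq\frac d{512},\\
3^{s+d}|H_{1,j}|&\leq\Bigl(\frac32\Bigr)^s\Bigl(\frac34\Bigr)^d2^{-c}\cdot2d\leq\frac d{10}\Bigl(\frac98\Bigr)^d.
\end{align*}
For $d\geq6$ the first bound exceeds the sum of the other two. This contradicts \eqref{last}.
\end{proof}

\section{The parity result in explicit form}\label{s7}

In odd weight the evaluations can be obtained without motives. The next formula makes the theorem of \cite{KOT} explicit. The sums $S_1$ and $S_2$ in its proof are the sums attached to $I=\{1\}$ and $I=\{2\}$ in \cite{KM5,KMTP}.

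\begin{prop}\label{explicit}
If $k$ is odd, then, with $\zeta(0)=-1/2$,
\[
\zeta_2(\bk;G_2)=\sum_{\substack{j\geq0\\ \mathrm{even}}}C_j\,\zeta(j)\zeta(k-j)+\frac12\sum_{\substack{j\geq1\\ \mathrm{odd}}}3^jE_j\,L(j,\chi_3)L(k-j,\chi_3).
\]
\end{prop}

\begin{proof}
Let $S_1$ and $S_2$ be the sums of $f(m,n)$ over the points of $\Z^2$ at which $f$ is finite, with $m>0$ and with $n>0$ respectively. Since $f$ is odd, the two mixed quadrants cancel, and $S_1+S_2=2\zeta_2(\bk;G_2)$.

Put $e_0(z)=-\one_{z\in\Z}$. For $j\geq1$ put $e_j(z)=\sum_{n\in\Z,\,n\neq-z}(n+z)^{-j}$, summed symmetrically. Sum each term of \eqref{pf} over all $n$ at which it is finite. At an excluded integer $n=-pm$, the finite terms add up to $m^{-k}A_{p,0}$, and this must be removed. Thus
\[
S_1=\sum_p\sum_{j\geq0}A_{p,j}\sum_{m\geq1}m^{j-k}e_j(pm),
\]
and likewise for $S_2$ with $B_{q,j}$.

For even $j$, $e_j(z)$ is $2\zeta(j)$ if $z\in\Z$, and $2\zeta(j)(N^j-1)/(N-1)$ if $z$ has denominator $N=2,3$. So the inner sum is $2\gamma_j(p)\zeta(j)\zeta(k-j)$. For odd $j$ we have $e_j(m/2)=0$ and $e_j(m/3)=3^j\chi_3(m)L(j,\chi_3)$. The formula follows.
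\end{proof}

\begin{example}
Proposition \ref{explicit} recovers \eqref{Lex}. In family (iii) it gives \eqref{ex1}, whose value is $0.00005295\cdots$. In family (ii) it gives
\[
\zeta_2(2,4,3,1,2,1;G_2)=\frac12\zeta(4)\zeta(9)+\frac{267551}{648}\zeta(2)\zeta(11)-\frac{10574837}{15552}\zeta(13),
\]
whose value is $0.0005366\cdots$. The digits shown agree with direct summation of the series. The first members of (iv) and (v) are
\[
(k_2,\ldots,k_6)=(1383,1392,343,4,1),\qquad(1210,1216,300,4,2).
\]
\end{example}

\begin{example}
For $k_6=2$ the last condition of Theorem \ref{even}\,(1) is $\theta_1=0$. So for $a,b\in\N$,
\[
\zeta_2(6b+2,\,2a,\,2a,\,2a+2b,\,2,\,2;G_2)\in\mathcal{Z}.
\]
By Theorem \ref{even}\,(2), the corresponding motivic values are not polynomials in Riemann zeta values.
\end{example}

We have not removed the hypothesis from the second half of Corollary \ref{real}, and to do so would require new results in transcendence theory. By \eqref{Lex}, the single assertion $\zeta_2(1,2,1,1,1,1;G_2)\notin\mathcal{R}$ amounts to $\sqrt3\,\pi L(6,\chi_3)\notin\mathcal{R}$, which as far as we know is open. In odd weight, Proposition \ref{explicit} shows that less than the period conjecture is needed. It is enough that the numbers $\sqrt3\,\pi^jL(k-j,\chi_3)$, for odd $j\leq k-5$, be linearly independent over $\Q$ modulo $\mathcal{R}$.

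\end{document}
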